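# Cat states versus entangled pairs: The maximal cluster sum of quantum networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how large the highest cluster sum $Y_N$ of $N$ nodes with $n$ levels can be. For large $n$ we prove a sharp transition at $N/n=x_0=1.5936\ldots$. At any fixed ratio above $x_0$, the cat state is the unique maximizer among pure states. Below $x_0$, for even $N$, products of maximally entangled pairs are the unique maximizers. We also obtain the leading asymptotics of the maximum for every ratio. For prime $n$ and all $N$, we determine exactly the largest number of mutually commuting $N$-cluster operators.

## I. INTRODUCTION

The state of a composite system can be resolved into correlations of one, two, and up to $N$ nodes. The weight $Y_N$ of the highest order is called the $N$-cluster sum, or $N$-sector length. Its maximum measures how much of a state can be invisible to every proper part of the network.

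Otte and Mahler [1] calculated $Y_N$ for generalized cat (GHZ) states and noticed that products of entangled pairs can do better. They related large values of $Y_N$ to large sets of commuting $N$-cluster operators. Their table of the largest such sets has open entries for $n>2$, $N>3$.

For $n=2$, the cat state was proved optimal by Tran et al. [2] for odd $N$ and by Eltschka and Siewert [3] for even $N$. The latter authors also settled $N\le4$. They found that the two candidate families exchange their order near $n=0.6275N$, but left open whether other states exceed both. Lower bounds for graph states are given in Ref. [4].

Here we prove that this line is the true phase boundary for large $n$, with all states admitted. We also solve the problem of commuting sets for every prime $n$.

Several tools are borrowed. The two-copy description of purities is that of quantum weight enumerators [5]. Removing correlations by conditioning on a few measurements follows Refs. [6,7]; related dimension-free Hilbert–Schmidt estimates appear in Refs. [8,9]. Exponential weights and smooth partitions of unity are the Agmon and IMS methods for Schrödinger operators [10].

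Section II fixes the notation and states the results. Section III treats commuting sets, and Section IV treats arbitrary states. Two lemmas on local measurements are proved in the Appendix.

## II. CLUSTER SUMS

### A. Definition and properties

Throughout, $t=1/n$ and $x=Nt$. Let $U_{ab}=\sum_k e^{2\pi ibk/n}|k+a\rangle\langle k|$, with addition modulo $n$. An $N$-cluster operator is a product $U=\bigotimes_iU_{a_ib_i}$ with no identity factor, and
$$Y_N=\sum_U|\operatorname{tr}\rho U|^2 .$$
By convexity, the maximum $Y_N^{\max}$ is attained at a pure state.

We write $\rho_S$ for the marginal on a set $S$ of nodes and put $P_S=\operatorname{tr}\rho_S^2$. The mean one-node purity is $\bar P\ge t$. A unit vector and its projector share a symbol. The Hilbert–Schmidt norm is $\|\cdot\|$ and the operator norm is $\|\cdot\|_\infty$.

The maps $\Lambda_iX=t\,1_i\otimes\operatorname{tr}_iX$ are commuting orthogonal projections. Put $Q_T=\prod_{i\in T}(1-\Lambda_i)$. For vectors of the network, possibly extended by a reference system,
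$$\big\|Q_T|\psi\rangle\langle\chi|\big\|^2=\sum_{S\subset T}(-t)^{|S|}\operatorname{tr}\psi_S\chi_S. \tag{1}$$
For any state, pure or mixed, define
$$y=\sum_S(-t)^{|S|}P_S,\qquad D=1-y .$$
For pure states, Eq. (1) gives $Y_N=n^Ny$.

### B. Cat states and pair states

The cat state $n^{-1/2}\sum_j|j\rangle^{\otimes N}$ has $Y_N^{\rm cat}=n^Ng_N$, where [1]
$$g_N=1-t+t(1-t)^N+(1-t)(-t)^N. \tag{2}$$
A *pair state* is a product of maximally entangled pairs, with one three-node cat state if $N$ is odd. Its cluster sum is
$$Y_N^{\rm pair}=\begin{cases}(n^2-1)^{N/2},&N\text{ even},\\ (n^2-1)^{(N-3)/2}(n-1)^2(n+2),&N\text{ odd}.\end{cases}$$
Let $x_0=1.5936\ldots$ be the positive root of $1-e^{-x}=x/2$.

**Theorem 1.** *For every $\xi>0$ there is an $n_0$ such that (a) and (b) hold for all $n\ge n_0$ and $N\ge2$.*

*(a) If $x_0+\xi\le N/n\le1/\xi$, then $Y_N^{\max}=Y_N^{\rm cat}$. Up to local unitaries, the cat state is the only pure maximizer.*

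*(b) If $N/n\le x_0-\xi$ and $N$ is even, then $Y_N^{\max}=Y_N^{\rm pair}$, and the pair states are the only pure maximizers. For odd $N$ in this range,*
$$1\le Y_N^{\max}/Y_N^{\rm pair}\le1+\frac2{(n-1)(n+2)}.$$

*(c) As $N$ and $n$ tend to infinity in any manner,*
$$1-\frac{Y_N^{\max}}{n^N}=\frac{1+o(1)}n\,\min\Big\{\frac x2,\;1-e^{-x}\Big\}.$$

**Theorem 2.** *For prime $n$ and every $N\ge2$, the largest set of mutually commuting $N$-cluster operators has $\max\{Y_N^{\rm cat},Y_N^{\rm pair}\}$ elements.*

Cat and pair states are stabilizer states, so both values in Theorem 2 are attained. Conversely, $q$ commuting $N$-cluster operators have a common eigenstate with $Y_N\ge q$. Hence Theorem 1(a) and the even case of (b) also determine the largest commuting sets for composite $n\ge n_0$.

| $N$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| cat state | 60 | 172 | 508 | 1500 | 4460 |
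| pair state | 64 | 160 | 512 | 1280 | 4096 |
| largest commuting set | **64** | **172** | **512** | **1500** | **4460** |

*Table I. Theorem 2 for $n=3$. The entries for $N=4,5,6$ were left open in Ref. [1].*

### C. Two-copy representations

Two experiments can be performed on states $\sigma,\tau$ of the network.

- Measure the swap of the two copies at each node of $\sigma\otimes\tau$. This gives random signs $F_i$.
- Test each doubled node of $\sigma\otimes\tau^{\mathsf T}$ for the state $n^{-1/2}\sum_j|jj\rangle$. This gives a random set $Z$ of successes, of size $z$.

They are linked by
$$\Pr[S\subset Z]=t^{|S|}\,\mathbb E\prod_{i\in S}F_i=t^{|S|}\operatorname{tr}\sigma_S\tau_S. \tag{3}$$
For $\sigma=\tau=\rho$ we obtain $y=\mathbb E\prod_i(1-tF_i)=\Pr[z=0]$ and $\mathbb Ez=x\bar P$. In particular, discarding nodes cannot increase $D$.

**Lemma 1.** *Perform the experiments on a set $B$ of nodes, and put $m=\sum_{i\in B}F_i$. Then*
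$$\Pr[z>0]\ge\tfrac12\mathbb Ez+\tfrac12\Pr[z=1]-\tfrac12\mathbb E\tbinom z3, \tag{4}$$
$$6\,\mathbb E\tbinom z3\le t^3\,\mathbb Em^3,\qquad t^2\,\mathbb Em^2\le t^2|B|+\mathbb Ez+3\,\mathbb E\tbinom z3. \tag{5}$$
*If $t|B|\le1$, then*
$$3\,\mathbb E\tbinom z3\le t|B|\,(t^2|B|+\mathbb Ez). \tag{6}$$

*Proof.* Inequality (4) holds for each value of $z$. Let $e_k$ be the elementary symmetric polynomials in the $F_i$. Equation (3) gives $\mathbb E\binom zk=t^k\mathbb Ee_k$ and $\mathbb Em\ge0$. Now (5) follows from
$$m^3=6e_3+(3|B|-2)m,\qquad m^2=|B|+2e_2,\qquad 2\tbinom z2\le z+3\tbinom z3 .$$
Using $m^3\le|B|m^2$ in (5) gives (6). ∎

## III. COMMUTING SETS OF CLUSTER OPERATORS

### A. Indecomposable sets

Let $n$ be prime. The labels of a commuting set lie in a maximal isotropic subspace $L\subset(\mathbb F_n^2)^N$, of dimension $N$. We must bound the fraction $y(L)$ of vectors $l\in L$ with all $l_i\ne0$.

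Let $L_S$ consist of the vectors supported in $S$, and write $\dim L_S=|S|-h(S)$. The restriction of $L$ to $S$ is the symplectic complement of $L_S$. It therefore has dimension $|S|+h(S)$, and $h(S)=h(\bar S)\ge0$. Moreover, $h(S)=0$ exactly when $L=L_S\oplus L_{\bar S}$.

**Lemma 2.** *If $L$ does not split in this way, then $y(L)\le g_N$.*

*Proof.* The case $N=1$ is clear. Otherwise $h(S)\ge1$ for every nonempty proper subset $S$, with equality for single nodes.

Suppose that $h=1$ for all proper subsets of size two, which is automatic for $N\le3$. The vectors supported on pairs through a fixed node of $S$ give $\dim L_S\ge|S|-1$. Hence $h(S)=1$ for all nonempty proper $S$, and inclusion–exclusion gives $y(L)=g_N$.

In the remaining case $N\ge4$, and we may assume $h(\{1,2\})=2$. Sorting vectors by their first vanishing node gives
$$1-y(L)=t^2\sum_{k=1}^N\pi_k,\qquad \pi_k=\Pr[\,l_j\ne0\text{ for all }j<k\mid l_k=0\,].$$
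On the subspace $l_k=0$, the coordinate functionals of a set $S\not\ni k$ span a space of dimension $|S|-1+h(S\cup k)$. This is at least $|S|$ unless $S\cup k$ is the whole network.

Rado's theorem [11] states that a family of subspaces has linearly independent representatives if any $r$ of them span at least $r$ dimensions. For $k<N$ we can therefore choose independent functionals, one from each node $j<k$. Thus $\pi_k\ge(1-t)^{k-1}$. For $k=2$ we have the better value $\pi_2=1-t^2$.

For $k=N$, choose such functionals for $j\le N-2$. They form a basis of the dual space. Add any nonzero functional of node $N-1$. To keep all of them nonzero, one basis coordinate must avoid at most two values, and the others must avoid zero. Hence $\pi_N\ge(1-t)^{N-3}(1-2t)$. Summing,
$$\begin{aligned}1-y(L)&\ge t[1-(1-t)^N]+t^3(1-t)-t^4(1-t)^{N-3}\\&\ge t[1-(1-t)^N]+t^3(1-t)^2 .\end{aligned}$$
Since $t^3(1-t)^2\ge(1-t)t^N$, this is at least $1-g_N$. ∎

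### B. Proof of Theorem 2

The fraction $y(L)$ is multiplicative under splitting. It remains to maximize $\prod_jg_{m_j}$ over the partitions of $N$. Parts of size one can be merged with another part, because $g_1g_m\le1-t\le g_{m+1}$.

Write $g_m=\sum_\alpha w_\alpha r_\alpha^m$ with $(w_\alpha,r_\alpha)=(1-t,1),\ (t,1-t),\ (1-t,-t)$. For $a,b\ge2$,
$$g_2g_{a+b-2}-g_ag_b=\sum_{\alpha<\beta}w_\alpha w_\beta r_\alpha^2r_\beta^2\,(r_\alpha^{a-2}-r_\beta^{a-2})(r_\alpha^{b-2}-r_\beta^{b-2})\ge0 .$$
So only products $g_2^kg_{N-2k}$ need be considered. Next,
$$g_{m-2}g_{m+2}-g_m^2=\sum_{\alpha<\beta}w_\alpha w_\beta(r_\alpha r_\beta)^{m-2}(r_\alpha^2-r_\beta^2)^2 .$$
This is nonnegative for even $m$. For $m=5$ it equals $t^3(1-t)^4(1-2t)[3-t(1-2t)]\ge0$. For larger odd $m$, the two negative terms do not grow relative to the positive one.

Thus $g_2^kg_{N-2k}$ is log-convex in $k$, and its maximum lies at an endpoint. The endpoints are the cat state and the pair state. ∎

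## IV. LARGE NETWORKS

We now consider arbitrary states, along sequences with $n\to\infty$. The positive constants $c$ and $C$ may change from line to line. They depend only on the assumed range of $x$.

### A. Conditioning on local measurements

The following two lemmas are proved in the Appendix. Put $\delta=N^{-1/1000}$.

**Lemma 3.** *Let $x$ be bounded away from zero and let $N$ be large. For every state there are a set $V$ of nodes and a decomposition $\rho_V=\mathbb E_\omega\sigma^\omega$ into states with the following properties. First,*
$$|V|\ge(1-\delta)N,\qquad \sum_{i\in V}P_i\ge(1-\delta)N\bar P .$$
*Second, draw $\omega,\omega'$ independently, measure the swaps on $\sigma^\omega\otimes\sigma^{\omega'}$, and put*
$$\mu=\frac1{|V|}\sum_{i\in V}F_i,\qquad \nu=\frac1{|V|}\sum_{i\in V}\operatorname{tr}\sigma_i^\omega\sigma_i^{\omega'} .$$
*Then $\Pr[|\mu-\nu|>\delta^2]\le C\delta^4\bar P$.*

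**Lemma 4.** *For every $\zeta>0$ there is a constant $C_\zeta$ with the following property. Every state of a node $i$ and a set $T$ of further nodes, with $t|T|\le2$, satisfies*
$$\sum_{S\subset T}(-t)^{|S|}P_{i\cup S}\ge(e^{-t|T|}-\zeta)P_i-C_\zeta t .$$

### B. The asymptotic cluster sum

**Lemma 5.** *Let $x$ stay in a compact subset of $(0,\infty)$, and count $z$ within $V$. Then*
$$D\ge\mathbb E[1-e^{-x\nu};\nu\ge\delta]+\tfrac x2\,\mathbb E[\nu;\nu<\delta]+\tfrac12\Pr[z=1,\nu<\delta]-C\delta\bar P, \tag{7}$$
$$\mathbb E\tbinom z3\le C\,\mathbb E[\nu;\nu\ge\delta]+C\delta\bar P. \tag{8}$$

*Proof.* Discard the nodes outside $V$ and apply Lemma 1 conditionally on $\omega,\omega'$. We have $\mathbb E\nu=(1+O(\delta))\bar P$ and $\mathbb E[z\mid\omega,\omega']=t|V|\nu$.

On the event $\nu<\delta$, use
$$t^3m^3\le2\delta x\,t^2m^2+x^3\,1[\mu>2\delta].$$
Together with (5), Lemma 3 and $t^2|V|\le x\bar P$, this gives $\mathbb E[\binom z3;\nu<\delta]\le C\delta\bar P$. Inequality (4) then supplies the second and third terms of (7).

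The event $\nu\ge\delta$ has probability at most $C\bar P/\delta$. Outside the exceptional event of Lemma 3,
$$\prod_{i\in V}(1-tF_i)=e^{-x\nu}+O(\delta^2+\delta\nu+t),\qquad \mu^3\le2\nu .$$
The first relation supplies the first term of (7). The second, with (5), gives (8). ∎

*Proof of Theorem 1(c).* Cat and pair states give the upper bound on the minimal $D$. For the lower bound, pass to a subsequence on which $x$ converges in $[0,\infty]$.

If the limit is positive and finite, use (7), the inequality $1-e^{-x\nu}\ge(1-e^{-x})\nu$, and $\bar P\ge t$. If $x\to0$, then (4) and (6) give $D\ge(\frac12-o(1))x\bar P$. If $x\to\infty$, retain only $Kn$ nodes, apply the finite case, and let $K\to\infty$. ∎

### C. The cat phase

Let $x_0+\xi\le x\le1/\xi$, and put
$$\kappa=\frac{1-(1-t)^N+(-t)^N}{x}.$$
Then $e^{-x}+c\le\kappa\le\frac12-c$. Define $J_S=-(-t)^{|S|}$ for $2\le|S|<N$ and $J_S=(1-\kappa)t$ for $|S|=1$. All other $J_S$ are zero. Set
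$$H_\sigma=\sum_SJ_S\,\sigma_S\otimes1,\qquad \Delta(\sigma,\tau)=\operatorname{tr}\tau H_\sigma=\Delta(\tau,\sigma).$$
We have $\sum_SJ_S=0$ and $\sum_{|S|=k}|J_S|\le x^k/k!$. For pure states,
$$D-(1-g_N)=\Delta(\psi,\psi)+\kappa x(\bar P-t). \tag{9}$$
It therefore suffices to show that $\Delta(\psi,\psi)\ge0$ and to identify the cases of equality.

Let $\psi$ minimize $\Delta(\psi,\psi)$, with value $\lambda$. Product states show that $\lambda\le0$, and stationarity gives $H_\psi\psi=\lambda\psi$.

For a product vector $u=\bigotimes_i u_i$, call a node orthogonal to $u_i$ an *error*. Let $\mathcal E=\sum_i(1-|u_i\rangle\langle u_i|)$ count the errors, and let $q_a$ be the norm of the component of $\psi$ with $a$ errors. One finds $H_u=\varphi(\mathcal E)$, where $\varphi(0)=0$ and
$$\varphi(a)=1-(1-t)^{N-a}-\kappa t(N-a)\qquad(a\ge1).$$
The right-hand side has second derivative at most $-ct^2$. It vanishes at $a=N$ and equals $-(-t)^N$ at $a=0$. Hence
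$$\varphi(a)\ge c\,t\,r(a),\qquad r(a)=\min(a,N-a). \tag{10}$$
Steps 1–3 find a product vector with squared overlap at least $ct$ with $\psi$. Step 4 turns this into an exact statement.

**Step 1. A branch with few errors.** We have
$$1-e^{-x\nu}\ge(1-e^{-x})\nu+c\nu(1-\nu).$$
Together with (7), $\kappa\le\frac12-c$ and $\lambda\le0$, this gives $\mathbb E[\nu(1-\nu)]\le C\delta\bar P$. So $\Pr[\nu\ge1-\delta^{1/2}]\ge\bar P/2$. Fix an $\omega$ for which this holds with respect to $\omega'$.

Let $u_i$ be a top eigenvector of $\sigma_i^\omega$ for $i\in V$, and arbitrary otherwise. For any one-node state $\tau$,
$$1-\langle u_i|\tau|u_i\rangle\le2(1-\operatorname{tr}\sigma_i^\omega\tau).$$
Markov's inequality now gives $\Pr_\psi[\mathcal E\le5\delta^{1/2}N]\ge\bar P/4$.

**Step 2. Isolating the branch.** Put $\gamma=1/(\delta^{1/2}N)$. Choose $u$ anew so as to maximize $w=\|e^{-\gamma\mathcal E}\psi\|^2$. Step 1 gives $w\ge c\bar P$. Define
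$$\chi=w^{-1/2}e^{-\gamma\mathcal E}\psi,\qquad e=\langle\chi|\mathcal E|\chi\rangle .$$

By maximality, $u_i$ is a top eigenvector of $\operatorname{tr}_{\bar i}\big(\psi\,e^{-2\gamma\mathcal E_{\bar i}}\big)$, where $\mathcal E_{\bar i}$ omits node $i$. It is therefore also a top eigenvector of $\chi_i$, and $e=\sum_i(1-\|\chi_i\|_\infty)$. Furthermore,
$$\Pr_\chi[\mathcal E>\delta^{1/4}N]\le w^{-1}\exp(-2\delta^{-1/4}).$$
This is smaller than every power of $1/N$; we call such quantities negligible. In particular, $e\le2\delta^{1/4}N$.

Let $H^{(j)}$ denote the part of an operator $H$ that changes $\mathcal E$ by $j$. Testing the eigenvalue equation with $e^{-2\gamma\mathcal E}\psi$ gives
$$\lambda=\sum_j\cosh(\gamma j)\,\langle\chi|H_\psi^{(j)}|\chi\rangle .$$
Every block of the positive operator $\psi_S$ that changes the error number connects to a sector in which some node is not an error. Its norm is thus at most
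$$\Big(\sum_{i\in S}\langle u_i|\psi_i|u_i\rangle\Big)^{1/2}\le\Big(\sum_{i\in S}\sqrt{P_i}\Big)^{1/2}.$$
For $j\ne0$ it follows that $\|H_\psi^{(j)}\|_\infty\le\bar P^{1/4}\sum_{k\ge|j|}\sqrt k\,x^k/k!$. Since $\bar P\ge t\ge c/N$,
$$\Delta(\chi,\psi)\le\lambda+C\gamma^2\bar P^{1/4}\le o(t\bar P). \tag{11}$$

**Step 3. The branch is almost free of errors.** Put $\theta=\delta^{1/16}$. Choose functions with $f_1^2+f_2^2+f_3^2=1$ and Lipschitz constant $C/(\theta N)$, supported respectively in
$$[0,2\theta N],\qquad[\theta N,(1-\theta)N],\qquad[(1-2\theta)N,N].$$
Let $\tau^{(\alpha)}$ be the unnormalized projector on $f_\alpha(\mathcal E)\psi$.

Passing from $\Delta(\chi,\psi)$ to $\sum_\alpha\Delta(\chi,\tau^{(\alpha)})$ multiplies the matrix element of $H_\chi$ between $a$ and $a'$ errors by
$$1-\tfrac12\sum_\alpha[f_\alpha(a)-f_\alpha(a')]^2 .$$
This factor is one unless $\min(a,a')\le(1-\theta)N$. By Markov's inequality, $\Pr_\psi[\mathcal E\le(1-\theta)N]\le\sqrt{\bar P}/\theta$. Also $\|H_\chi^{(j)}\|_\infty\le\sum_{k\ge|j|}x^k/k!$. The total change is therefore at most $C\theta^{-5/2}N^{-2}\bar P^{1/4}=o(t\bar P)$.

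We bound the three terms, omitting negligible quantities.

*Few errors.* If $g$ swaps have the value $-1$, the observable $\sum_SJ_S\prod_{i\in S}F_i$ equals
$$1-(1-t)^{N-g}(1+t)^g-\kappa t(N-2g)+(-t)^N(-1)^g .$$
It vanishes at $g=0$. For $1\le g\le3\theta N$ it equals $2tg(\kappa-e^{-x}+o(1))\ge ctg$. An antisymmetric node requires an error in one of the two copies, so $g\le3\theta N$ on $\chi\otimes\tau^{(1)}$. Moreover,
$$\mathbb Eg=\tfrac12\sum_i\big(\operatorname{tr}\tau^{(1)}-\operatorname{tr}\chi_i\tau_i^{(1)}\big)\ge\tfrac12e\operatorname{tr}\tau^{(1)},$$
and $\operatorname{tr}\tau^{(1)}\ge w/2$. Hence $\Delta(\chi,\tau^{(1)})\ge c\,t\,w\,e$.

*Intermediate range.* We have $\|\chi_S-u_S\|_\infty\le2[\sum_{i\in S}(1-\|\chi_i\|_\infty)]^{1/2}$. Therefore $\|H_\chi-H_u\|_\infty\le C\sqrt{e/N}=o(\theta)$. By (10), $\Delta(\chi,\tau^{(2)})\ge0$.

*Many errors.* Inequality (4) gives
$$\Delta(\chi,\tau^{(3)})\ge(\tfrac12-\kappa)\,\mathbb Ez-\tfrac12\mathbb E\tbinom z3 .$$
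In both copies, measure which nodes are errors. This leaves every $\chi_i$ unchanged, and hence also $\mathbb Ez$. A three-node marginal is at most eight times its measured version, so $\mathbb E\binom z3$ decreases by a factor of at most 64.

Condition on the two error patterns. Then $Z$ lies in the set $B$ on which they agree, and $|B|\le3\theta N$. Each node of $B$ is either an error of $\chi$, or is in the state $u_i$ in both copies and belongs to $Z$ with probability $t$. Applying (6) on $B$ and averaging gives
$$\mathbb E\tbinom z3\le C\theta\,(t^2e+\mathbb Ez).$$
Hence $\Delta(\chi,\tau^{(3)})\ge-C\theta t^2e$.

Combining these bounds with (11) and $w\ge c\bar P\ge ct$ yields $e=o(1)$. Consequently,
$$|\langle u|\psi\rangle|^2=w|\langle u|\chi\rangle|^2\ge w(1-e)\ge ct .$$

**Step 4. Exactness.** Choose $u$ once more, now maximizing $\alpha=\langle u|\psi\rangle>0$. Then $\alpha\ge c\sqrt t$, and stationarity gives $q_1=0$. Write $\psi=\sum_A\phi_A\otimes u_{\bar A}$ according to the error set $A$. Put
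$$\Sigma=\sum_ar(a)q_a^2,\qquad \Xi_k=\sum_{|A|=k}|\phi_A\rangle\langle u_A| .$$

We expand the identity $\lambda\alpha=\langle u|H_\psi|\psi\rangle$. The term $A=\emptyset$ equals $\alpha\langle\psi|H_u|\psi\rangle\ge c\alpha t\Sigma$. The terms with $|A|=1$ and $|A|=N$ vanish. Any other $A$ contributes
$$-(-t)^{|A|}\,\big\langle\psi\big|\;|\phi_A\rangle\langle u_A|\otimes\big[(1-t)^{h}-(-t)^{N-|A|}u_{\bar A}\big]\,\big|\psi\big\rangle ,$$
where $h$ counts the error-free nodes outside $A$. The square bracket is a function of $h$ bounded by 2.

On vectors with $a$ errors, $\Xi_k$ has norm at most
$$q_k\binom{s}{k}^{1/2},\qquad s=\min(a+k,N-a).$$
This follows from the Cauchy–Schwarz inequality, applied either to the $\binom{a+k}k$ ways of producing a final error set or to the $\binom{N-a}k$ ways of extending an initial one. Therefore
$$\lambda\alpha\ge c\alpha t\Sigma-2\sum_{k=2}^{N-1}t^kq_k\sum_a\binom sk^{1/2}q_aq_{a+k}. \tag{12}$$

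For $a=0$ or $a+k=N$ we have $s=k$. These terms sum to at most $Ct^2\Sigma$. In all other terms,
$$s\le(k+1)\sqrt{r(a)r(a+k)},\qquad \binom sk\le s^2N^{k-2}.$$
They sum to at most $Ct^2\Sigma\sum_{k\ge2}(k+1)(t^2N)^{(k-2)/2}\le Ct^2\Sigma$. Since $\alpha\ge c\sqrt t$, inequality (12) gives $\lambda\ge ct\Sigma$. Hence $\lambda=0$ and $\Sigma=0$.

Every minimizer thus has the form $\alpha u+\psi'$ with $\psi'\in\bigotimes_iu_i^\perp$. For such a vector $\Delta(\psi,\psi)=\Delta(\psi',\psi')$. If $\psi'\ne0$, its normalization is again a minimizer. Iteration gives $\psi=\sum_j\alpha_j|j\rangle^{\otimes N}$ in suitable local bases.

By (9), a maximizer of $Y_N$ must also have $\bar P=t$, which forces $|\alpha_j|^2=t$. This proves Theorem 1(a). ∎

### D. The pair phase

Put $\Psi_i=P_i-t=\|\rho_i-t1\|^2$ and $\Psi=\sum_i\Psi_i$. Let $\beta_N=0.45-Nt/4$, which is positive in our range. We prove a stronger statement that admits induction.

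**Lemma 6.** *Let $n$ be large and let $N\le(x_0-\xi)n$ be even. Every state, pure or mixed, satisfies*
$$y\le(1-t^2)^{N/2}-\beta_N\,t\,\Psi, \tag{13}$$
*with equality only for pair states.*

This gives Theorem 1(b) for even $N$. For odd $N$, discarding one node gives $y\le(1-t^2)^{(N-1)/2}$, which is the stated upper bound.

*Proof.* The case $N=0$ is trivial. Suppose there are counterexamples for arbitrarily large $n$. For each such $n$ take one with minimal $N$, and pass to a subsequence on which $x$ converges.

**Step 1. Typical nodes.** We claim that
$$D\ge(\tfrac12-o(1))\,x\bar P+c\Big(\Pr[z=1]+\mathbb E\tbinom z3\Big).$$
If $x\to0$, this follows from (4) and (6), with $V$ the whole network. Otherwise it follows from (7), (8) and $1-e^{-x\nu}\ge(\frac12+c)x\nu$.

On the other hand, $x\bar P=Nt^2+t\Psi$, and a counterexample has $D\le Nt^2/2+0.45\,t\Psi$. Hence
$$\Psi=o(Nt),\qquad \Pr[z=1]+\mathbb E\tbinom z3=o(Nt^2).$$
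All but $o(N)$ nodes $i$ therefore lie in $V$ and satisfy
$$\Psi_i=o(t),\qquad\Pr[Z=\{i\}]=o(t^2),\qquad\sum_{j\ne k}P_{ijk}=o(n).$$
Here and in Step 2, the indices $j,k$ run over $V\setminus\{i\}$. We call such nodes typical.

For a typical node put $s=\sum_jP_{ij}$. The union bound $tP_i\le\Pr[Z=\{i\}]+t^2s$ gives $s\ge1-o(1)$. Applying $z'\le1+\binom{z'}2$ to $z'=z-1$ on the event $i\in Z$ gives
$$\sum_jP_{ij}\le nP_i+t\sum_{j<k}P_{ijk}. \tag{14}$$
Thus $s=1+o(1)$.

**Step 2. Every typical node has a partner.** The operator $G=\sum_j\operatorname{tr}_j\rho_{ij}^2$ acts on node $i$ and has trace $s$. Let $\Pi$ project on its eigenvalues at most $Kt$, where $K\to\infty$ sufficiently slowly. The rank of $\Pi'=1-\Pi$ is at most $sn/K$. Put $A_j=\Pi\rho_{ij}\Pi$ and $B_j=\Pi'\rho_{ij}\Pi'$.

Inequality (14) also applies to the positive operator $\Pi'\rho\Pi'$. It gives
$$\sum_j\|B_j\|^2\le n\big(t\sqrt{sn/K}+\sqrt{\Psi_i}\big)^2+o(1)=o(1).$$
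Positivity implies $\|\rho_{ij}\|\le\|A_j\|+\|B_j\|$. Hence
$$s'=\sum_j\|A_j\|^2=\operatorname{tr}\Big(\rho\sum_jA_j\Big)=1-o(1).$$

By the Cauchy–Schwarz inequality,
$$s'^2\le\operatorname{tr}\rho\Big(\sum_jA_j\Big)^2\le s'\max_j\|\rho_{ij}\|_\infty+\Big(\sum_{j\ne k}P_{ijk}\Big)^{1/2}\Big(\sum_{j\ne k}\|A_jA_k\|^2\Big)^{1/2}.$$
The last sum is at most
$$\operatorname{tr}\Big(\sum_j\operatorname{tr}_jA_j^2\Big)^2\le\operatorname{tr}(\Pi G\Pi)^2\le Kts .$$
The second term is therefore $o(1)$, and some $j$ has $\|\rho_{ij}\|_\infty=1-o(1)$.

Two distinct nearly pure pairs that share a node would make all three nodes nearly pure. This is impossible for a typical node. The pairs just found are thus disjoint and cover $N-o(N)$ nodes. Choose one, $\{i,j\}$, with
$$\Psi_{ij}:=\Psi_i+\Psi_j\le(2+o(1))\,\Psi/N. \tag{15}$$

**Step 3. Removing the pair.** Let $T$ be the other $N-2$ nodes, and put $y_T=y(\rho_T)$. Purify $\rho$ and split off the leading Schmidt term across the pair:
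$$\psi=\sqrt{1-\epsilon}\;\phi\otimes\psi^0+\sqrt\epsilon\;\psi^1,\qquad\epsilon=o(1).$$
Equation (1) and the orthogonality of the projections give
$$y_T-y=t(\Gamma_i+\Gamma_j)+t^2\Gamma, \tag{16}$$
where $\Gamma_i=\|Q_TQ_j\operatorname{tr}_i\psi\|^2$, $\Gamma_j$ is defined symmetrically, and $\Gamma=\|Q_T\operatorname{tr}_{ij}\psi\|^2$.

For every unit vector $\chi$, the union bound gives
$$\big\|(1-Q_T)|\psi^0\rangle\langle\chi|\big\|^2\le t\sum_{k\in T}\|\psi^0_k\|_\infty\le\eta^2:=2x\sqrt{\bar P}=o(1).$$
Put $y_0=\|Q_T\psi^0\|^2$. Orthogonality of the Schmidt vectors yields $\Gamma\ge(1-\epsilon)^2y_0-2\epsilon\eta$. Equation (3) yields $y_T\le(1-\epsilon)^2y_0+2\epsilon$. Hence
$$\Gamma\ge y_T-(2+o(1))\epsilon. \tag{17}$$

Next write $Q_j\operatorname{tr}_i\psi=A+\epsilon B$ with $B=Q_j\operatorname{tr}_i\psi^1$. Every term of $A$ has $\psi^0$ as its left or right factor. Thus $A\perp B$ and $\|(1-Q_T)A\|\le2\eta\|A\|$. With $p=\|\psi_i^1\|^2$, we have $\|B\|^2\le p$ and
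$$\|A\|^2+\epsilon^2\|B\|^2=P_i-tP_{ij}\ge\Psi_i+2t\epsilon(1-\epsilon).$$
Lemma 4, applied to $\psi^1$ with $\zeta=10^{-3}$, gives $\|Q_TB\|^2\ge(e^{-x}-\zeta)p-Ct$. The mixed term is bounded by $|\langle Q_TA,B\rangle|\le2\eta\|A\|\|B\|$. Altogether,
$$\Gamma_i\ge(1-o(1))(\Psi_i+2t\epsilon)-(1-e^{-x}+\zeta+o(1))\,\epsilon^2p. \tag{18}$$

From $\epsilon\psi_i^1\le\rho_i$ we obtain $\epsilon^2p\le\epsilon t+\epsilon\sqrt{p\Psi_i}$. With $a=e^{-x}/1.02$, the arithmetic–geometric mean inequality turns this into
$$(1-a)\,\epsilon^2p\le\epsilon t+0.255\,e^x\,\Psi_i .$$
For $x\le1.6$ we have $1-e^{-x}+\zeta\le1-a-0.002$. So (18) gives
$$\Gamma_i\ge(1+c)t\epsilon+(1-0.26e^x)\Psi_i\ge(1+c)t\epsilon+\tfrac12(1-x)\Psi_i .$$
The last step holds at $x=0$ and $x=1.6$, and in between by concavity. Equations (16) and (17) now yield
$$y\le(1-t^2)y_T-ct^2\epsilon-\tfrac12(1-x)\,t\,\Psi_{ij}. \tag{19}$$

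**Step 4. Induction.** By minimality of $N$, inequality (13) holds for $\rho_T$. We have $(1-t^2)\beta_{N-2}\ge\beta_N+t(1-t)/2$. Moreover, (15) gives $t(1-t)\Psi/2\ge(x/4-o(1))\Psi_{ij}$. Consequently,
$$(1-t^2)\beta_{N-2}(\Psi-\Psi_{ij})+\tfrac12(1-x)\Psi_{ij}\ge\beta_N\Psi+(0.05-o(1))\Psi_{ij}.$$
Inserting this in (19) proves (13). Equality requires $\epsilon=\Psi_{ij}=0$ and equality for $\rho_T$. Then $\rho$ is a maximally entangled pair times a pair state, so it was not a counterexample. ∎

## V. SUMMARY AND CONCLUSIONS

For large local dimension, the maximal cluster sum has two phases, separated by $N/n=1.5936\ldots$. The cat state is exactly optimal on one side. Products of pairs are exactly optimal on the other side for even $N$. For prime $n$, these two families also give the largest commuting sets at every network size.

We have not proved $Y_N^{\max}=\max\{Y_N^{\rm cat},Y_N^{\rm pair}\}$ for all $N$ and $n$. At the transition itself, and for $N/n\to\infty$, we obtain only the asymptotic formula of Theorem 1(c). For odd $N$ in the pair phase, a factor $1+O(n^{-2})$ remains. The threshold $n_0$ has not been calculated, and our estimates would make it very large. Theorem 2 needs no such threshold.

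## APPENDIX: LOCAL GAUSSIAN MEASUREMENTS

### 1. Basic estimates

Let $dG$ be the standard complex Gaussian measure on each node. Since $\int|g\rangle\langle g|\,dG=1$, the operators $|g\rangle\langle g|$ define a measurement. On $k$ nodes in a state $\sigma$, the outcome density is $p(g)=\langle g|\sigma|g\rangle$, where $g=\bigotimes_i g_i$.

Put $O(g)=\bigotimes_i(|g_i\rangle\langle g_i|-1)$. For Hermitian $B$, Wick's formula gives
$$\mathbb E_pO=\sigma,\qquad\int(\operatorname{tr}BO)^2\,dG=\|B\|^2,\qquad\int p^2\,dG=\sum_S\operatorname{tr}\sigma_S^2\le2^k .$$
Gaussian hypercontractivity [12] states that $\|f\|_{L^q}\le(q-1)^{d/2}\|f\|_{L^2}$ for polynomials of degree $d$ and $q\ge2$. With the Cauchy–Schwarz inequality it yields
$$\big(\mathbb E_p|\operatorname{tr}BO|^4\big)^{1/4}\le C_k\|B\|, \tag{A1}$$
independently of $n$ and $\sigma$.

### 2. Proof of Lemma 3

*Choice of the decomposition.* Put $b=\lfloor N^{1/20}\rfloor$ and measure the nodes in uniformly random order. Let $a_\ell$ be the mean relative entropy, with respect to $dG$, of outcome $\ell+1$ given the order and the earlier outcomes. By exchangeability and convexity, $a_\ell$ is nondecreasing. It lies in $[0,\log2]$, because $\int p^2dG\le2$ for one node. Hence some $\ell\le N^{9/10}$ satisfies $a_{\ell+b}-a_\ell\le CbN^{-9/10}$.

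Let $R$ be the first $\ell$ nodes and $V$ their complement. Let $\omega$ denote the outcomes on $R$, and let $\sigma^\omega$ be the conditional state on $V$.

For a block $M\subset V$ of $b$ nodes, let $p$ be the conditional outcome distribution and $\bar p$ the product of its one-node marginals. Let $I_M$ be the relative entropy of $p$ with respect to $\bar p$. The chain rule gives
$$\mathbb EI_M\le b(a_{\ell+b}-a_\ell)\le CN^{-4/5}.$$
By Markov's inequality, we can fix $R$ so that this bound persists with a larger constant and $\sum_{i\in R}P_i\le\delta N\bar P$. At least three quarters of all blocks $M$ then satisfy
$$\mathbb E_\omega I_M\le CN^{-4/5},\qquad b^{-1}\sum_{i\in M}P_i\le C\bar P .$$
We call these blocks good.

*Centered marginals.* Suppress $\omega$, and define
$$\tilde\sigma_S=\prod_{i\in S}(\mathrm{id}-\sigma_i\otimes\operatorname{tr}_i)\,\sigma_S .$$
Fix $k\le48$. Let $\pi^2$ be the average of $\|\tilde\sigma_S\|^2$ over the $k$-subsets $S$ of $M$. Let $U$ be the corresponding average of
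$$h_S(g)=\operatorname{tr}\Big[\tilde\sigma_S\bigotimes_{i\in S}\big(|g_i\rangle\langle g_i|-1-\sigma_i\big)\Big].$$
Then $\mathbb E_pU=\pi^2$.

Expanding the factors $\sigma_i$ and using (A1) shows that $h_S$ has $L^4$ norm at most $C\|\tilde\sigma_S\|$ under both $p$ and $\bar p$. So $U$ has $L^4$ norm at most $C\pi$ under both. Under $\bar p$ the functions $h_S$ are orthogonal, so $\mathbb E_{\bar p}|U|\le C\pi b^{-k/2}$.

Put $d=(\sqrt p-\sqrt{\bar p})^2$. We have $p\le2\bar p+2d$, $d\le p+\bar p$, and $\int d\,dG\le I_M$. Hölder's inequality therefore gives
$$\pi^2\le C\pi\,\big(b^{-k/2}+I_M^{3/4}\big).$$
For a good block and $24\le k\le48$, it follows that
$$\mathbb E_\omega\pi\le CN^{-3/5}. \tag{A2}$$

*Moments of the overlap.* Put $\nu_i=\operatorname{tr}\sigma_i^\omega\sigma_i^{\omega'}$ and $v_i=F_i-\nu_i$. For $A\subset S$ define
$$X_{S,A}=\mathbb E_\omega\Big[\tilde\sigma_A\otimes\bigotimes_{i\in S\setminus A}\sigma_i\Big].$$
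Expand both copies using $\sigma_S=\sum_{A\subset S}\tilde\sigma_A\otimes\bigotimes_{i\in S\setminus A}\sigma_i$. A node centered in neither copy contributes zero. At every other node the term $-\nu_i$ drops out, since $\tilde\sigma_A$ has vanishing partial traces. Hence
$$\mathbb E\prod_{i\in S}v_i=\sum_{A\cup B=S}\operatorname{tr}X_{S,A}X_{S,B}.$$

Take $|S|=48$ and average over $S$ in a good block. In each term one set, say $A$, has at least 24 elements. By (A2) and Minkowski's inequality, the root mean square of $\|X_{S,A}\|$ is at most $CN^{-3/5}$. The same holds for $\|X_{S,B}\|$ if $B=S$. Otherwise, for any $i\in S\setminus B$,
$$\|X_{S,B}\|^2\le C\,\mathbb E\nu_i=CP_i .$$
Since $\bar P\ge c/N$, the average of $|\mathbb E\prod_{i\in S}v_i|$ is at most $CN^{-1/10}\bar P$.

Let $v_M$ be the mean of the $v_i$ over $M$. Newton's identities and $|v_i|\le2$ give
$$\big|48!\,e_{48}(v)-(bv_M)^{48}\big|\le C\sum_{a\le46}|bv_M|^a\,b^{(48-a)/2}\le\tfrac12(bv_M)^{48}+Cb^{24}.$$
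Therefore $\mathbb Ev_M^{48}\le CN^{-1/10}\bar P$ for every good block.

Finally, fix any outcome with $|\mu-\nu|>\delta^2$. Since $b\delta^4\to\infty$, Chebyshev's inequality shows that at least three quarters of all blocks have $|v_M|>\delta^2/2$. At least half of all blocks are thus good and have this property. Consequently,
$$\Pr[|\mu-\nu|>\delta^2]\le C\delta^{-96}N^{-1/10}\bar P=C\delta^4\bar P .$$
∎

### 3. Proof of Lemma 4

Put $M=|T|$, and let $P^{(k)}$ be the average of $P_{i\cup S}$ over the $k$-subsets $S$ of $T$. The sum in the lemma equals $n\Pr[Z=\{i\}]$. By Bonferroni's inequality, for every odd $k_0$ it is at least
$$\sum_{k\le k_0}(-t)^k\binom MkP^{(k)}. \tag{A3}$$
For bounded $M$, the choice $k_0=1$ proves the claim. We may therefore fix a large odd $k_0$, depending on $\zeta$, and assume $M$ large. Constants below may depend on $\zeta$.

Measure the nodes of $T$ in random order. The mean conditional purity of node $i$ is nondecreasing and at most one. For some $\ell\le M/2$, it therefore increases by at most $C/M$ during the $k_0$ measurements after the first $\ell$. Let $\sigma^\omega$ be the conditional state after $\ell$ measurements, and $V$ the unmeasured part of $T$.

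For $S\subset V$ with $|S|\le k_0$, put $B=\sigma_{i\cup S}-\sigma_i\otimes\sigma_S$. Let $\sigma_i^g$ be the state of node $i$ after also measuring $S$. Then
$$\|B\|^2=\mathbb E_g\operatorname{tr}\big[(\sigma_i^g-\sigma_i)\,\operatorname{tr}_S(BO)\big].$$
Applying (A1) in an orthonormal Hermitian basis of operators on node $i$ gives $\mathbb E_g\|\operatorname{tr}_S(BO)\|^2\le C\|B\|^2$. Hence $\|B\|^2\le C\,\mathbb E_g\|\sigma_i^g-\sigma_i\|^2$. The last expectation is the increase in purity. Averaging over the order and the outcomes gives $\mathbb E\|B\|^2\le C/M$.

Now replace $\rho$ by $\hat\rho=\mathbb E_\omega[\sigma_i^\omega\otimes\sigma_V^\omega]$. Its purities are $\mathbb E[\nu_i\prod_{j\in S}F_j]$, where $\nu_i=\operatorname{tr}\sigma_i^\omega\sigma_i^{\omega'}\ge0$ and $\mathbb E\nu_i=P_i$. In particular they are at most $P_i$.

The replacement leaves $P^{(0)}$ unchanged. It changes every other $P^{(k)}$ by at most $C(\sqrt{P_i/M}+1/M)$. It therefore changes (A3) by at most
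$$CMt\big(\sqrt{P_i/M}+1/M\big)\le\tfrac12\zeta P_i+C_\zeta t .$$

Let $\mu$ be the mean swap value on $V$. The average of $\prod_{j\in S}F_j$ over $k$-subsets of $V$ is $\mu^k+O(1/M)$. For $\hat\rho$, expression (A3) is thus at least
$$\mathbb E\big[\nu_i\,(e^{-tM\mu}-\zeta/2)\big]\ge(e^{-tM}-\zeta/2)\,P_i ,$$
because $\mu\le1$. This proves the lemma. ∎
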